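\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bT}{{}^bT}
\newcommand{\bN}{{}^bN}
\newcommand{\pd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
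\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A sharp Newlander--Nirenberg Theorem for manifolds with generalized corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J$ be an integrable complex structure on the b-tangent bundle of a $2n$-manifold $X$ with corners or generalized corners. Arg\"uz and Joyce showed that $J$ is standard to infinite order along each corner stratum, assuming a transversality condition which excludes corners of depth greater than $n$. We drop this condition, and determine exactly which values of $J$ at a point $x$ force $J$ to have constant coefficients in a smooth chart around $x$. The answer consists of a nonresonance condition on the monoid at $x$ and a condition on the faces of its cone. It holds for almost every value of $J$, at every depth up to $2n$. The first condition alone is necessary and sufficient for the formal theorem.

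We also characterize the individual structures which are constant near $x$, show that every $J$ is locally a holomorphic quotient of a standard model, and show that in general $J$ is not determined up to local isomorphism by its Taylor series along the whole boundary.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Newlander--Nirenberg Theorem \cite{NeNi} says that an integrable almost complex structure has constant coefficients in suitable local coordinates. Suppose now that $X$ is a manifold with corners, or with generalized corners (g-corners) in the sense of Joyce \cite{Joyc}. One can ask the same of an integrable complex structure $J$ on Melrose's b-tangent bundle $\bT X$ \cite{Melr}. Arg\"uz and Joyce \cite{ArJo} proved a formal version, assuming that the b-normal spaces of the corner strata contain no complex lines.

In this paper we find the optimal hypothesis on $J|_x$, both for the formal theorem and for the exact one. Complex lines in the b-normal spaces turn out to be harmless for almost all $J|_x$. In the remaining cases they give rise to local invariants, some of which cannot be seen in the Taylor series of $J$ along the stratum of $x$.

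\subsection{Background and context}

A manifold with g-corners $X$ is covered by g-charts, modelled on spaces $X_P$ for weakly toric monoids $P$. Ordinary corners are the case $P=\N^k\times\Z^l$, where $X_P=[0,\infty)^k\times\R^l$. Each g-chart trivializes $\bT X$, with fibre $\Hom(P,\R)$. For ordinary corners this is the frame $\la_i\frac{\pd}{\pd\la_i},\frac{\pd}{\pd y_j}$. We write $S^k(X)$ for the stratum of points of depth $k$, and $\bN_x\subseteq\bT_xX$ for its $k$-dimensional b-normal space at $x$. We recall more in \S\ref{s21}.

\begin{dfn}
Let $X$ be a $2n$-manifold with g-corners. A \emph{weak b-complex structure} is a smooth endomorphism $J$ of $\bT X$ with $J^2=-\id$ and with zero Nijenhuis tensor. For $x\in S^k(X)$, we say that $J$ is
\begin{itemize}
\item[(i)] \emph{transverse at $x$} if $\bN_x\cap J(\bN_x)=0$;
\item[(ii)] \emph{constant near $x$} if it is a constant matrix in some g-chart around $x$;
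\item[(iii)] \emph{formally constant at $x$} if in some g-chart around $x$ it agrees with a constant matrix to infinite order along $S^k(X)$.
\end{itemize}
\end{dfn}

The b-complex structures of \cite[Def.~3.1]{ArJo} are the weak ones which are transverse everywhere. Transversality at $x$ forces $k\le n$. The constant transverse structures are locally the \emph{standard models} $X_P\times\Hom(P,\R)$ of \cite[Ex.~3.3]{ArJo}, on which $J(a,b)=(-b,a)$ for $a,b\in\Hom(P,\R)$. In this language the main theorem of Arg\"uz and Joyce \cite[Th.~3.7]{ArJo} reads as follows.

\begin{thm}
\label{tAJ}
A weak b-complex structure which is transverse everywhere is formally constant at every point.
\end{thm}

For manifolds with boundary transversality is automatic, and Theorem \ref{tAJ} is due to Mendoza \cite[Prop.~5.1]{Mend}. In that case Barron and Francis \cite{BaFr}, in the May 2026 version of their paper, prove that $J$ is constant near every point, using Catlin's theorem \cite{Catl} on pseudoconvex boundaries. None of these results covers points where transversality fails.

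\subsection{Main results}

\begin{dfn}
\label{dR}
Let $x\in S^k(X)$, and write $V=\bT_xX$ and $N=\bN_x$. Then $N=\Hom(Q,\R)$ for a toric monoid $Q$ of rank $k$, with $Q=\N^k$ for ordinary corners. The faces $\tau$ of the cone
\[
\si=\{a\in N: q(a)\ge0\text{ for all }q\in Q\}
\]
correspond to the local strata $Z_\tau$ of $X$ at $x$. Here $Z_\tau$ has depth $\dim\tau$, and $x\in Z_\si$. Let $J_0$ be a linear complex structure on $V$. Write $N_\tau$ for the span of $\tau$, and
\[
H_\tau=N_\tau\cap J_0N_\tau,\qquad E_\tau=N_\tau+J_0N_\tau .
\]
Call $\tau$ \emph{critical} if $H_\tau\ne0$ and $\si\cap E_\tau=\tau$. That is, the span of $\tau$ contains a complex line, and $\tau$ is cut out of $\si$ by a complex subspace. Consider the following conditions on $J_0$:
\begin{itemize}
\item[(R1)] Either $H_\si=0$, or else $E_\si=V$ and no nonzero $q\in Q$ vanishes on $H_\si$.
\item[(R2)] No face $\tau\ne\si$ is critical.
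\end{itemize}
\end{dfn}

Our main result is the following.

\begin{thm}
\label{tmain}
Let $X$ be a $2n$-manifold with g-corners, let $x\in S^k(X)$ for $0\le k\le 2n$, and let $J_0$ be a linear complex structure on $\bT_xX$. Consider weak b-complex structures $J$ defined near $x$ with $J|_x=J_0$.
\begin{itemize}
\item[\bf(a)] If\/ {\rm(R1)} holds, then every such $J$ is formally constant at $x$.
\item[\bf(b)] If\/ {\rm(R1)} and {\rm(R2)} hold, then every such $J$ is constant near $x$.
\item[\bf(c)] If\/ {\rm(R1)} fails, then some such $J$ is not formally constant at $x$. If\/ {\rm(R2)} fails, then some such $J$ is formally constant at $x$ but is not constant near $x$.
\end{itemize}
\end{thm}

\begin{cor}
\label{cmain}
{\bf(a)} If $J$ is transverse at $x$, then a neighbourhood of $x$ in $(X,J)$ is isomorphic to an open set in the standard model for $P=Q\times\Z^{n-k}$.

\noindent{\bf(b)} For every $Q$ of rank $k\le2n$, conditions {\rm(R1)} and {\rm(R2)} hold for all $J_0$ outside a set of measure zero.
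\end{cor}

\begin{ex}
If $n=1$ then (R1) and (R2) always hold. Let $n=2$. They always hold if $k\le1$, and for $k=2$ they are equivalent to transversality. If $k=3$ then $H_\si$ is a real plane in $N\cong\R^3$, and they hold unless this plane is the kernel of an element of $Q$. No Diophantine condition is needed, although elements of $Q\setminus\{0\}$ may be arbitrarily small on $H_\si$. If $k=4$ then (R1) always holds, and (R2) says that no $2$-dimensional face of $\si$ spans a complex line.
\end{ex}

In \S\ref{s32} we state three further theorems, which describe what happens when (R1) or (R2) fails. Theorem \ref{tcrit} is a necessary and sufficient condition for a given $J$ to be constant near $x$. Theorem \ref{tquot} gives a local description of every weak b-complex structure. Theorem \ref{tex} shows that there is no classification by formal data in general.

To prove Theorem \ref{tmain}(b) we make $J$ constant to infinite order along one stratum at a time, starting with the deepest and ending with the interior. On each stratum we correct the coordinates order by order and apply Borel's Theorem, following the scheme of \cite{Mend,ArJo}. The new analytic input is Proposition \ref{pdbar}, which solves the resulting $\db$-equations with rapid decay towards the deeper strata. It uses either integration from infinity along a flow, an idea familiar from Sternberg's linearization theorem \cite{Ster}, or weighted $L^2$ estimates, as in H\"ormander's proof of the classical theorem \cite[\S5.7]{Horm}. For the standard structure on a real blow-up, Borel and Dolbeault lemmas of this type belong to the asymptotic analysis of Majima, Sabbah and Mochizuki \cite{Maji,Sabb,Moch}. We use the classical Newlander--Nirenberg Theorem, but not Theorem \ref{tAJ} or the results of \cite{BaFr}.

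\section{Smooth functions on manifolds with g-corners}

\subsection{The local model and its strata}
\label{s21}

The facts recalled here can be found in \cite[\S3]{Joyc} and \cite[\S2.2]{ArJo}. As our results are local, we take
\[
X=X_Q\times\R^{2n-k}=\Hom\bigl(Q\times\Z^{2n-k},([0,\infty),\cdot)\bigr),
\]
with $x$ the vertex of $X_Q$ times $0$. Write $\la_q$ for evaluation at $q\in Q\times\Z^{2n-k}$. Put $V=\Hom(Q\times\Z^{2n-k},\R)=N\oplus\R^{2n-k}$, give it a Euclidean norm, and regard elements of $Q$ as linear functions on $V$. We identify $V$ with the interior of $X$ by $\la_q(v)=e^{-q(v)}$. The projection $y:V\to\R^{2n-k}$ extends smoothly to $X$.

Choose nonzero generators $q_1,\dots,q_m$ of $Q$, and write $\la_j=\la_{q_j}$. Then $(\la,y)$ embeds $X$ as a closed subset of $[0,\infty)^m\times\R^{2n-k}$, with $x$ at the origin. The smooth functions on open subsets of $X$ are the restrictions of smooth functions of $(\la,y)$, by \cite[Prop.~3.14]{Joyc}.

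The constant vector fields $\pd_a$ for $a\in V$ extend to b-vector fields, and give $\bT X\cong X\times V$. This is minus the trivialization in \cite{ArJo}, which changes neither $J_0$ nor the spaces $N_\tau$. We write $\rd$ for the b-differential. A linear function on $V$ need not be smooth on $X$, but its differential is.

For a face $\tau$ of $\si$ put $F_\tau=\{j:q_j|_\tau=0\}$, and split $\la$ into $\la'=(\la_j)_{j\in F_\tau}$ and $\la''=(\la_j)_{j\notin F_\tau}$. The stratum $Z_\tau$ is the set where $\la''=0$ and all entries of $\la'$ are positive. The map $v\mapsto v_\tau=(\la'(v),0,y(v))$ identifies $V/N_\tau$ with $Z_\tau$. The b-normal bundle of $Z_\tau$ is $Z_\tau\times N_\tau$. It has a natural flat connection, whose flat sections are the constant ones. The same description holds in every g-chart.

For $0<\ep\le1$ define
\begin{gather*}
\psi_\tau=|\la'|^2+|y|^2,\qquad \rho_\tau=|\la''|,\qquad |v|_\tau=\operatorname{dist}(v,N_\tau),\\
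U_\ep=\{|\la|^2+|y|^2<\ep^2\}\subseteq X,\qquad D^\tau_\ep=\{v\in V:\psi_\tau(v)<\ep^2\}.
\end{gather*}
Then $D^\tau_\ep=(U_\ep\cap V)+N_\tau$ is convex, and $D^\tau_\ep/N_\tau\cong Z_\tau\cap U_\ep$. We shall use three elementary facts:
\begin{itemize}
\item $D^\tau_\ep$ lies within bounded distance of $\si+N_\tau=\{a\in N:q_j(a)\ge0,\ j\in F_\tau\}$.
\item If $\tau\ne\si$, the infimum of $|v|_\tau$ on $D^\tau_\ep$ tends to $\infty$ as $\ep\to0$.
\item If $\ep'<\ep$, then $D^\tau_\ep$ contains the $\delta$-neighbourhood of $D^\tau_{\ep'}$ for some $\delta>0$.
\end{itemize}
The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Taylor expansions along a stratum}

\begin{dfn}
\label{dtaylor}
Fix a face $\tau$, and let $Q_\tau\subset N_\tau^*$ be the set of restrictions of elements of $Q$. Choose $\nu$ in the relative interior of $\tau$ such that $p\mapsto p(\nu)$ is injective on $Q_\tau$, and order $Q_\tau$ by this function. As $q_j(\nu)>0$ for $j\notin F_\tau$, the least element is $0$, and each element has finitely many predecessors. The \emph{weight} of a monomial $(\la'')^\alpha$ is $\sum_j\alpha_jq_j|_{N_\tau}\in Q_\tau$. There are finitely many monomials of each weight.

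Let $f=g(\la',\la'',y)$ be smooth on an open set $O\subseteq X$. For $p\in Q_\tau$, and $v\in V$ with $v_\tau\in O$, define
\begin{equation}
\label{etaylor}
f_{[p]}(v)=\sum_{\alpha\text{ of weight }p}\frac1{\alpha!}\,\pd^\alpha_{\la''}g\bigl(\la'(v),0,y(v)\bigr)\,\la''(v)^\alpha .
\end{equation}
By Taylor's Theorem $f(v+t\nu)\sim\sum_pe^{-tp(\nu)}f_{[p]}(v)$ as $t\to\infty$, so $f_{[p]}$ does not depend on the extension $g$. We have $f_{[0]}(v)=f(v_\tau)$, and
\begin{equation}
\label{erules}
\begin{gathered}
(f\tilde f)_{[p]}=\sum_{p'+p''=p}f_{[p']}\tilde f_{[p'']},\qquad
(\pd_bf)_{[p]}=\pd_bf_{[p]}\quad(b\in V),\\
\pd_af_{[p]}=-p(a)f_{[p]}\quad(a\in N_\tau).
\end{gathered}
\end{equation}
We call $f$ \emph{$\tau$-flat} if all $f_{[p]}$ vanish. For $\tau=\{0\}$ this means that $f=0$. We apply these notions to b-tensors componentwise.
\end{dfn}

The $\tau$-flat functions form an ideal which is closed under b-derivatives. By Taylor's Theorem, for every $M$ a $\tau$-flat function is locally a combination of monomials of degree at least $M$ in $\la''$, with smooth coefficients. So $f$ is $\tau$-flat if and only if $f=O(\rho_\tau^M)$ on compact sets for every $M$. Near a point of $Z_\tau$, this is the usual notion of vanishing to infinite order along the stratum.

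\subsection{Rapidly decaying functions, and Borel's Theorem}

\begin{dfn}
Call a smooth function $f$ on $D^\tau_\ep$ \emph{rapid} if it is invariant under translation by $N_\tau$, and $e^{M|v|_\tau}\pd^\alpha f$ is bounded on $D^\tau_{\ep'}$ for all $M$, all $\alpha$ and all $\ep'<\ep$. Here $\pd^\alpha$ is taken in linear coordinates on $V$. For $p\in N_\tau^*$, let $\cR^\tau_p(\ep)$ be the space of functions $e^{-q}f$, where $f$ is rapid and $q\in V^*$ extends $p$. This does not depend on the choice of $q$.
\end{dfn}

For $\tau=\si$, a rapid function is just a smooth function of $y$.

\begin{lem}
\label{lborel}
{\bf(a)} If $f\in C^\infty(U_\ep)$ is $\tau'$-flat for all faces $\tau'\supsetneq\tau$, then $f_{[p]}\in\cR_p^\tau(\ep)$ for all $p\in Q_\tau$.

\noindent{\bf(b)} If $p\in Q_\tau$ and $u\in\cR^\tau_p(\ep)$, then $u$ extends from $U_\ep\cap V$ to a smooth function on $U_\ep$. Its only Taylor coefficient along $Z_\tau$ is $u_{[p]}=u$, and it is $\tau'$-flat for all $\tau'\not\subseteq\tau$.

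\noindent{\bf(c)} Given $u_p\in\cR_p^\tau(\ep)$ for all $p\in Q_\tau$, and $\ep'<\ep$, there exists $u\in C^\infty(U_{\ep'})$ with $u_{[p]}=u_p$ for all $p$, which is $\tau'$-flat for all $\tau'\not\subseteq\tau$.
\end{lem}

\begin{proof}
(a) This is clear for $\tau=\si$, so let $\tau\neq\si$. Formula \eqref{etaylor} defines a smooth function on $U_\ep$. For $\tau'\supsetneq\tau$, its Taylor series along $Z_{\tau'}$ consists of those terms in the series of $f$ whose weight restricts to $p$ on $N_\tau$. Hence $f_{[p]}$ and all its derivatives are $\tau'$-flat.

Fix $\ep'<\ep''<\ep$ and an extension $q$ of $p$, and let $v\in D^\tau_{\ep'}$. As $e^qf_{[p]}$ is $N_\tau$-invariant, we may replace $v$ by its projection to $N_\tau^\perp$ plus $C(1+|v|_\tau)\nu$. For large $C$ this gives
\[
v\in U_{\ep''},\qquad |v|\le C'(1+|v|_\tau),\qquad q_j(v)\ge|v|_\tau\quad(j\notin F_\tau).
\]
Let $b_1,\dots,b_s$ generate the rays of the image of $\si$ in $N/N_\tau$. Modulo $N_\tau$ and a bounded error, $v=\sum t_ib_i$ with $t_i\ge0$, so $t_i\ge c|v|_\tau-C$ for some $i$. Let $\tau'\supsetneq\tau$ be the face corresponding to this $b_i$. For $j\in F_\tau\setminus F_{\tau'}$, the function $q_j$ is positive on $b_i$ and nonnegative on the other generators, so $q_j(v)\ge c|v|_\tau-C$. Thus $\rho_{\tau'}(v)\le Ce^{-c|v|_\tau}$. Flatness now shows that each derivative of $f_{[p]}$ at $v$ is $O(e^{-M|v|_\tau})$ for every $M$. Since $e^{q(v)}\le Ce^{C|v|_\tau}$, part (a) follows.

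(b) Write $u=(\la'')^\alpha f$, with $\alpha$ of weight $p$ and $f$ rapid. Fix $\ep'<\ep$. After multiplying by a cut-off function of $\psi_\tau$ equal to $1$ on $D^\tau_{\ep'}$, we may assume that $f$ is defined on all of $N/N_\tau\times\R^{2n-k}$, and that all its derivatives decay faster than every exponential. The linear map $\iota=(q_j)_{j\in F_\tau}:N/N_\tau\to\R^{F_\tau}$ is injective. Choose a linear left inverse $\pi$, and $\chi\in C^\infty_c(\R^{F_\tau})$ with $\chi(0)=1$. Set
\[
g(\la',y)=f(\pi s,y)\,\chi(s-\iota\pi s),\qquad s=(-\log\la_j)_{j\in F_\tau}.
\]
On the support $|s|\le C(1+|\pi s|)$, and each derivative in $\la'$ costs a factor of at most $Ce^{|s|}$. So $g$ extends smoothly, vanishing to infinite order where some entry of $\la'$ is zero. Then $(\la'')^\alpha g$ extends $u$ over $U_{\ep'}$. If $\tau'\not\subseteq\tau$ then some entry of $\la'$ vanishes on $Z_{\tau'}$, so the extension is $\tau'$-flat. As $\ep'$ was arbitrary, (b) follows.

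(c) Write $u_p=(\la'')^{\alpha(p)}g_p(\la',y)$ on $U_{\ep'}$, as in (b). The $\alpha(p)$ are distinct. Let $\chi$ now be a cut-off function of $\la''$ equal to $1$ near $0$. Choose $t_p$ so large that, on the unit ball, the $C^{|\alpha(p)|-1}$ norms of the functions $\chi(t_p\la'')(\la'')^{\alpha(p)}g_p$ for $p\ne0$ are summable. Then $u=\sum_p\chi(t_p\la'')(\la'')^{\alpha(p)}g_p$ converges in $C^\infty$, and has the required properties.
\end{proof}

\subsection{Changes of chart}

\begin{lem}
\label{lchart}
Let $u:U_\ep\to V$ be smooth, with $u(x)=0$ and $\rd u|_x=0$. Then $v\mapsto v+u(v)$ extends to a diffeomorphism $\Phi$ between neighbourhoods of $x$ in $X$. It fixes $x$, has b-derivative $\id+\rd u$, and preserves $Z_\tau$ and $\tau$-flatness for every $\tau$.
\end{lem}

\begin{proof}
The group $V$ acts on $\R^m\times\R^{2n-k}$ by $a\cdot(\la,y)=\bigl((e^{-q_j(a)}\la_j)_j,\,y+y(a)\bigr)$. This preserves $X$ and each $Z_\tau$. Extend $u$ smoothly to a neighbourhood of $0$, and put $\Phi(\xi)=u(\xi)\cdot\xi$. The Jacobian of $\Phi$ at $0$ is triangular with ones on the diagonal, so $\Phi$ has a smooth local inverse. This inverse is $\xi\mapsto(-u(\Phi^{-1}\xi))\cdot\xi$. Hence $\Phi$ and $\Phi^{-1}$ both preserve $X$ and its strata, and pull each $\la_q$ back to a smooth positive multiple of itself. The lemma follows.
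\end{proof}

\section{Weak b-complex manifolds with g-corners}

\subsection{Weak b-complex structures in a chart}

In the chart of \S\ref{s21}, a weak b-complex structure $J$ is a smooth function with values in $\operatorname{End}(V)$, which is an ordinary complex structure on the interior. Put $J_0=J|_x$, and identify $(V,J_0)$ with $\C^n$. Write $\db_Jf=\frac12(\rd f+i\,\rd f\circ J)$.

If $u:U_\ep\to V=\C^n$ is smooth and $w=\id+u$, then $\rd w$ and $\db_Jw$ are smooth on $U_\ep$, and
\begin{equation}
\label{edbw}
\db_Jw=\tfrac12J_0\circ(\rd w\circ J-J_0\circ\rd w).
\end{equation}
So for $u$ and $\Phi$ as in Lemma \ref{lchart}, the difference $\Phi_*J-J_0$ vanishes on $Z_\tau$, or is $\tau$-flat, if the same is true of $\db_Jw$.

Faces cut out by complex subspaces have the following property.

\begin{lem}
\label{lell}
Suppose $\tau\ne\si$ and $\si\cap E_\tau=\tau$. Then there is a complex linear map $\ell:V\to\C$, vanishing on $E_\tau$, such that $1\le c|v|_\tau\le\Re\ell\le|\ell|\le C|v|_\tau$ on $D^\tau_\ep$ for all small $\ep$.
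\end{lem}

\begin{proof}
If $a,b\in\si$ and $a+b\in E_\tau$, then $a+b\in\tau$, and so $a,b\in\tau$. Thus the image of $\si$ in $V/E_\tau$ is a polyhedral cone containing no line. Choose a real linear function $r$ on $V/E_\tau$ which is positive on its nonzero elements. Then $r>0$ on $\si\setminus\tau$, so $r\ge c|v|_\tau$ on $\si+N_\tau$. Take $\ell=r-i\,r\circ J_0$, and use the first two facts listed in \S\ref{s21}.
\end{proof}

\subsection{Newlander--Nirenberg type theorems without transversality}
\label{s32}

Our second result decides whether a given $J$ is constant near $x$, with no assumption on $J|_x$. Only the critical faces matter. It is proved with Theorem \ref{tmain}(a),(b) in \S\ref{s34}.

\begin{thm}
\label{tcrit}
A weak b-complex structure $J$ is constant near $x$ if and only if every face $\tau$ which is critical for $J_0=J|_x$ satisfies:
\begin{itemize}
\item[$(*)_\tau$] For all $\xi\in Z_\tau$ close enough to $x$, the structure $J$ is formally constant at $\xi$, and $\dim\bigl(\bN_\xi\cap J(\bN_\xi)\bigr)=\dim H_\tau$.
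\end{itemize}
\end{thm}

In particular, $J$ is constant near $x$ if in one g-chart it agrees with $J_0$ to infinite order along all strata of depth at least $2$. The next result, proved in \S\ref{s36}, applies to every weak b-complex structure.

\begin{thm}
\label{tquot}
Let $J$ be a weak b-complex structure, let $x\in S^k(X)$, and put $r=\dim_\C H_\si$. There are a neighbourhood $U$ of $x$, a ball $B\subseteq\C^r$, and a weak b-complex structure $\tilde J$ on $U\times B$ such that:
\begin{itemize}
\item[\bf(i)] $\tilde J$ is invariant under translations in $\C^r$, the projection to $(U,J)$ is holomorphic, and its fibres carry their usual complex structure.
\item[\bf(ii)] $(U\times B,\tilde J)$ is isomorphic to an open set in the standard model for $P=Q\times\Z^{n+r-k}$.
\end{itemize}
Thus $(X,J)$ is locally the quotient of a standard model by $r$ commuting holomorphic b-vector fields. No smaller value of $r$ is possible.
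\end{thm}

We do not classify these families of vector fields. The last result, proved in \S\ref{s37}, shows that Taylor series cannot do so. Part (a) also shows that the dimension condition in $(*)_\tau$ is needed.

\begin{thm}
\label{tex}
{\bf(a)} Near $0$ in $[0,\infty)^3\times\R^3$ there is a weak b-complex structure which is formally constant at every point, but is not constant near $0$.

\noindent{\bf(b)} Near $0$ in $[0,\infty)^2\times\R^2$ there are two weak b-complex structures which agree to infinite order along the whole boundary, but whose germs at $0$ are not isomorphic.
\end{thm}

\subsection{\texorpdfstring{The $\db$-equation along a stratum}{The d-bar equation along a stratum}}

The next proposition is the analytic core of the paper. It is important that $\ep_0$ does not depend on $p$.

\begin{prop}
\label{pdbar}
Let $\tau$ be a face of $\si$, and let $I$ be an $N_\tau$-invariant integrable almost complex structure on $D^\tau_{\ep_1}$ with $I-J_0$ rapid. If $\tau=\si$, assume that $I=J_0$. If $\tau$ is critical, assume that $I|_{H_\tau}=J_0|_{H_\tau}$ at every point. Then there exists $0<\ep_0<\ep_1$ with the following property.

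Let $0<\ep'<\ep\le\ep_0$ and $p\in N_\tau^*$, and let $\beta$ be a $\db_I$-closed $(0,1)$-form with coefficients in $\cR_p^\tau(\ep)$. If $\tau$ is critical and $p|_{H_\tau}=0$, assume that $\beta|_{H_\tau}=0$. Then $\db_Iu=\beta$ for some $u\in\cR^\tau_p(\ep')$.
\end{prop}

In the proof, $q\in V^*$ is an extension of $p$. Note that $I$ and all its derivatives are bounded on $D^\tau_{\ep_0}$. There are two cases.

\subsubsection{Integration from infinity}

Suppose first that $\si\cap E_\tau\ne\tau$, so that $\tau\neq\si$. Choose $b\in(\si\cap E_\tau)\setminus\tau$, and $a\in N_\tau$ with $J_0a-b\in N_\tau$. The vector field $Ia$ projects to a vector field $Y$ on $D^\tau_{\ep_1}/N_\tau$, which differs from the constant field $b$ by a rapid term.

The numbers $q_j(b)$ for $j\in F_\tau$ are nonnegative and not all zero. Hence
\[
\pd_b\psi_\tau=-2\sum_{j\in F_\tau}q_j(b)\la_j^2\le-ce^{-C|v|_\tau}.
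\]
Also $r=\sum_{j\in F_\tau}q_j$ has $r(b)>0$, and $c|v|_\tau-C\le r\le C|v|_\tau$ on $D^\tau_{\ep_1}$. So we can choose $\ep_0$ such that $Y\psi_\tau<0$ and $Yr\ge\frac12r(b)$ on $D^\tau_{\ep_0}$. The flow $\phi_t$ of $Y$ then exists for all $t\ge0$, preserves $D^\tau_\ep/N_\tau$ for each $\ep\le\ep_0$, and satisfies
\begin{equation}
\label{eescape}
|\phi_t(v)|_\tau\ge c(|v|_\tau+t)-C.
\end{equation}
By Gr\"onwall's inequality each derivative of $\phi_t$ is $O(e^{Ct})$ uniformly in $v$, with $C$ depending on the order.

For $\eta\in V$ write $L_\eta=\eta+iI\eta$, a vector field of type $(0,1)$. With $u=e^{-q}f$ and $f$ invariant under $N_\tau$, the equation $L_au=\beta(L_a)$ becomes
\[
Yf+hf=g,\qquad\text{where }h=iq(L_a),\quad g=-ie^q\beta(L_a).
\]
Here $g$ is rapid, and $h$ is bounded with all its derivatives. A solution is
\[
f(v)=-\int_0^\infty\exp\Bigl(\int_0^th(\phi_sv)\,\rd s\Bigr)g(\phi_tv)\,\rd t .
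\]
By \eqref{eescape}, each derivative of the integrand is $O(e^{-M(|v|_\tau+t)})$ on $D^\tau_{\ep'}$ for every $M$. So $f$ is rapid.

The $(0,1)$-form $\gamma=\beta-\db_Iu$ is $\db_I$-closed, and has $\gamma(L_a)=0$. As $\gamma(L_\eta)=2\gamma(\eta)$, the equation $\rd\gamma(L_a,L_\eta)=0$ says that
\[
2L_a(\gamma(\eta))=\gamma([L_a,L_\eta]).
\]
Thus the rapid vector-valued function $\Gamma=e^q\gamma$ satisfies a linear equation $Y\Gamma=B\Gamma$, with $B$ a bounded matrix. Then $|\Gamma(v)|\le e^{Ct}|\Gamma(\phi_tv)|$, which tends to $0$ as $t\to\infty$ by \eqref{eescape}. Hence $\gamma=0$, as required.

\subsubsection{Weighted estimates}

Now suppose that $\si\cap E_\tau=\tau$. Then either $H_\tau=0$ or $\tau$ is critical, so $I=J_0$ on $H_\tau$.

If $p|_{H_\tau}\ne0$, choose $a\in H_\tau$ with $p(a)\ne0$. The constant vector field $\kappa=a+iJ_0a$ has type $(0,1)$ for $I$, and $p(\kappa)\neq0$. The Lie derivative of $\beta$ along $\kappa$ is $-p(\kappa)\beta$. The $(0,1)$-part of Cartan's formula gives $-p(\kappa)\beta=\db_I(\beta(\kappa))$, so we can take $u=-\beta(\kappa)/p(\kappa)$.

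If $p|_{H_\tau}=0$, then $I$, $q$ and $\beta$ descend to $V/H_\tau$, and it is enough to solve the equation there. The quotient $V/N_\tau$ is unchanged, and so are $\psi_\tau$, $|v|_\tau$ and the function $\ell$ of Lemma \ref{lell}. We keep the same notation, so that now $N_\tau\cap J_0N_\tau=0$. We use the following form of the $L^2$ existence theorem, which follows from \cite[Ch.~VIII, Th.~6.1]{Dema} on tensoring with the anticanonical bundle.

\begin{thm}
\label{tL2}
Let $(W,\omega)$ be a K\"ahler manifold with a smooth plurisubharmonic exhaustion function. Let $\mathcal L$ be a Hermitian holomorphic line bundle with $i\Theta(\mathcal L)+\Ric(\omega)\ge\delta\omega$, for a positive continuous function $\delta$. If $\beta$ is a smooth $\db$-closed $\mathcal L$-valued $(0,1)$-form with $\int\delta^{-1}|\beta|^2<\infty$, then $\beta=\db u$ for a smooth section $u$ with $\int|u|^2\le\int\delta^{-1}|\beta|^2$.
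\end{thm}

\emph{The manifold.} The Levi form of a real function $\varphi$ with respect to $I$ is
\begin{equation}
\label{elevi}
2i\pd\db\varphi(\eta,I\eta)=\Hess\varphi(\eta,\eta)+\Hess\varphi(I\eta,I\eta)+O\bigl(|\rd\varphi|\,|\nabla I|\,|\eta|^2\bigr),
\end{equation}
where $\Hess$ and $\nabla$ are Euclidean. The quadratic form $|\eta|_\tau^2+|J_0\eta|_\tau^2$ is positive definite. Put $\an v=(1+|v|_\tau^2)^{1/2}$. The Hessians of $|v|_\tau^2$, $\an v$ and $\psi_\tau$ are at least $|\eta|_\tau^2$ times $2$, $\an v^{-3}$ and $ce^{-C|v|_\tau}$ respectively, and their gradients grow at most linearly in $|v|_\tau$. As $I-J_0$ is rapid, and is zero if $\tau=\si$, we can choose $\ep_0$ such that on $D^\tau_{\ep_0}$
\begin{equation}
\label{epsh}
\omega:=i\pd\db|v|_\tau^2>0,\qquad i\pd\db\an v\ge c\an v^{-3}\omega,\qquad i\pd\db\psi_\tau>0,
\end{equation}
with $\omega$ uniformly equivalent to the Euclidean metric. If $\tau\ne\si$ we also require the conclusion of Lemma \ref{lell} on $D^\tau_{\ep_0}$. This fixes $\ep_0$. The K\"ahler metric $\omega$ differs from a constant metric by rapid terms, so $\Ric(\omega)$ is rapid.

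Choose a lattice $\Lambda\subset N_\tau$ of full rank, and put $W=D^\tau_{\ep'}/\Lambda$. This is a complex manifold by the classical Newlander--Nirenberg Theorem. By \eqref{epsh}, the function $\an v-\log(\ep'^2-\psi_\tau)$ is a plurisubharmonic exhaustion of $W$.

\emph{The weight.} We construct a $J_0$-pluriharmonic, $N_\tau$-invariant function $\varphi$ on $D^\tau_{\ep'}$, whose first and second derivatives grow at most polynomially in $|v|_\tau$, such that
\begin{equation}
\label{eweight}
|e^q\beta|^2e^\varphi\le Ce^{-c|v|_\tau},\qquad \varphi\ge M|v|_\tau-C_M\quad\text{for every }M.
\end{equation}
If $\tau=\si$ then $|v|_\tau$ is bounded, and we take $\varphi=0$. Otherwise, since $e^q\beta$ is rapid, we can choose $t_1\ge1$ and $t_{j+1}\ge2t_j$ such that $|e^q\beta|^2\le e^{-(j+5)|\ell|}$ at all points of $D^\tau_{\ep'}$ where $|\ell|\ge t_j$. For $\Re\zeta>0$ put
\[
h(\zeta)=\sum_{j\ge1}\frac{\zeta^2}{\zeta+t_j}.
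\]
The $j$th term differs from $\zeta$ by at most $t_j$, and has modulus at most $|\zeta|^2/t_j$. So $h$ is holomorphic, with $|h(\zeta)|\le2|\zeta|^2$. Using the first bound when $t_j\le|\zeta|$ and the second when $t_j>|\zeta|$, we get
\[
\bigl|h(\zeta)-\#\{j:t_j\le|\zeta|\}\cdot\zeta\bigr|\le4|\zeta|.
\]
By Lemma \ref{lell}, the function $\varphi=\Re h(\ell)$ satisfies \eqref{eweight}. The bounds on its derivatives follow from Cauchy's estimates.

\emph{The solution.} Let $\mathcal L\to W$ be the flat line bundle whose sections are functions $u$ with $u(v+a)=e^{-q(a)}u(v)$ for $a\in\Lambda$. Give it the metric
\[
|u|^2e^{2q+\varphi-A\an v},\qquad A>0.
\]
As $2q+\varphi$ is $J_0$-pluriharmonic, \eqref{elevi} shows that its Levi form for $I$ is $O(e^{-|v|_\tau})$. By \eqref{epsh}, we have $i\Theta(\mathcal L)+\Ric(\omega)\ge\an v^{-3}\omega$ once $A$ is large, depending on $q$ and $\varphi$. Theorem \ref{tL2} and \eqref{eweight} now give a smooth solution of $\db_Iu=\beta$ with
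\begin{equation}
\label{eL2}
\int_W|e^qu|^2e^{M|v|_\tau}<\infty\qquad\text{for every }M.
\end{equation}

For $a\in N_\tau/\Lambda$, the function $e^{q(a)}u(v+a)$ is another solution, with the same integrals \eqref{eL2}. Averaging over this torus, we may assume that $f=e^qu$ is $N_\tau$-invariant. It solves the overdetermined system $\db_If-f\,\db_Iq=e^q\beta$. This is uniformly elliptic, its coefficients are bounded with all their derivatives, and its right hand side is rapid. For $\ep''<\ep'$, apply interior elliptic estimates on balls of a fixed radius centred in $D^\tau_{\ep''}$. Together with \eqref{eL2}, they show that $f$ is rapid. This proves Proposition \ref{pdbar}.\qed

\subsection{Proof of Theorems \ref{tmain}(a),(b) and \ref{tcrit}}
\label{s34}

\subsubsection{The obstructions at a critical face}

Suppose $J$ is constant in some g-chart around $x$. In that chart the b-normal spaces along $Z_\tau$ near $x$ are one fixed subspace, which by continuity is $N_\tau$ at $x$. Hence $(*)_\tau$ holds for every face $\tau$. This is the `only if' part of Theorem \ref{tcrit}.

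The next lemma shows that $(*)_\tau$ supplies the extra hypotheses of Proposition \ref{pdbar}.

\begin{lem}
\label{lobs}
Suppose $(*)_\tau$ holds. Then for all small $\ep$:
\begin{itemize}
\item[\bf(a)] $J|_\xi=J_0$ on $H_\tau$, for every $\xi\in Z_\tau\cap U_\ep$.
\item[\bf(b)] Let $u:U_\ep\to V$ be smooth, and put $w=\id+u$ and $\beta=\db_Jw$. If $p\in Q_\tau$ vanishes on $H_\tau$, and $\beta_{[p']}=0$ for all $p'<p$, then $\beta_{[p]}|_{H_\tau}=0$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\xi\in Z_\tau\cap U_\ep$, and take a g-chart around $\xi$ in which $J$ is constant to infinite order along the stratum. For $a\in N_\tau$, let $\hat a$ be the b-vector field which is constant in that chart and equals $a$ at $\xi$. These vector fields commute. Along $Z_\tau$ near $\xi$ we have $\hat a=a$, since both are flat sections of the b-normal bundle. If $a,b\in N_\tau$ and $J|_\xi a=b$, then $J\hat a-\hat b$ is $\tau$-flat near $\xi$.

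(a) It follows that for fixed $a,b\in N_\tau$, the condition $J|_\xi a=b$ is open as well as closed in $\xi\in Z_\tau\cap U_\ep$. This set is connected and has $x$ in its closure. So the space $\{(a,b)\in N_\tau^2:J|_\xi a=b\}$ is independent of $\xi$, and lies in the graph of $J_0|_{H_\tau}$. By the dimension condition it equals this graph.

(b) Work near $\xi$, taking Taylor coefficients in the original chart. Let $a\in H_\tau$ and $\kappa=a+iJ_0a$, and define $\hat\kappa$ by linearity. By (a), $J\hat\kappa+i\hat\kappa$ is $\tau$-flat. So the smooth function $f=\hat\kappa(w)$ differs from $\beta(\hat\kappa)$ by a $\tau$-flat function. Hence $f_{[p']}=0$ for $p'<p$, and
\[
f_{[p]}=\beta_{[p]}(\kappa)=2\beta_{[p]}(a),
\]
as the leading coefficient $\beta_{[p]}$ has type $(0,1)$ for $J_{[0]}$. We must show that $f_{[p]}=0$. If $p=0$ then $f_{[0]}=\pd_\kappa(\id+u_{[0]})=0$, since $\id$ is $J_0$-holomorphic and $u_{[0]}$ is $N_\tau$-invariant.

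Let $p\ne0$. Suppose a smooth function $g$ has no Taylor coefficients below $p'$, and let $b\in N_\tau\otimes\C$. By \eqref{erules}, the same is true of $\hat b(g)$, and
\begin{equation}
\label{elead}
\hat b(g)_{[p']}=-p'(b)\,g_{[p']}.
\end{equation}
With $\nu$ as in Definition \ref{dtaylor}, the smooth $V$-valued function $\hat\nu(w)-\nu$ vanishes on $Z_\tau$. Applying \eqref{elead} repeatedly, we see that
\[
g=\prod_{0<p'<p}\bigl(\hat\nu+p'(\nu)\bigr)\bigl(\hat\nu(w)-\nu\bigr)
\]
has no coefficients below $p$. Thus $\hat\kappa(g)_{[p]}=-p(\kappa)g_{[p]}=0$. On the other hand $\hat\kappa$ commutes with $\hat\nu$, so $\hat\kappa(g)=\prod_{0\le p'<p}(\hat\nu+p'(\nu))f$. By \eqref{elead}, its coefficient of weight $p$ is $\prod_{0\le p'<p}(p'(\nu)-p(\nu))\,f_{[p]}$. All the factors are nonzero, so $f_{[p]}=0$.
\end{proof}

From now on we assume either (R1), or that $(*)_\tau$ holds for all critical $\tau$. The changes of chart in Lemma \ref{lchart} preserve $J_0$ and these assumptions.

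\subsubsection{The leading term on the deepest stratum}
\label{s342}

We first arrange that $J=J_0$ along $Z_\si$. In the transverse case this is \cite[Th.~3.6]{ArJo}.

Take $\tau=\si$ and $I=J_{[0]}$. This is an $N$-invariant almost complex structure on $D_\ep^\si$, equal to $J_0$ at $0\in V$. It is integrable, as one sees by taking the weight zero part of the Nijenhuis tensor of $J$. The vector fields $a-iIa$ for $a\in N$ are therefore holomorphic, and they commute. Choose $a_1,\dots,a_s\in N$ forming a complex basis of $E_\si$. By the classical Newlander--Nirenberg Theorem and the holomorphic flow box theorem, there are $I$-holomorphic coordinates $w$ near $0$, with values in $V=\C^n$, such that each $\pd_{a_j}w$ is constant. We normalize them by $w(0)=0$ and $\rd w|_0=\id$.

We claim that $\pd_aw$ is constant for every $a\in N$. If $E_\si=V$, this holds because $\pd_aw$ is holomorphic and is killed by $\pd_{a_1},\dots,\pd_{a_n}$. Otherwise $H_\si=0$ or $(*)_\si$ holds, so $I=J_0$ on $H_\si$ by Lemma \ref{lobs}(a). Write $a=b+J_0b'$, with $b,b'$ in the real span of the $a_j$. Then $b'\in H_\si$, so $a=b+Ib'$ at every point. Hence $\pd_aw=\pd_bw+i\pd_{b'}w$ is constant.

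Thus $\pd_aw=a$ for all $a\in N$, and $u=w-\id$ is a smooth function of $y$ alone. Regard it as a function on $X$ near $x$. Then $\db_J(\id+u)$ vanishes on $Z_\si$. By Lemma \ref{lchart} and \eqref{edbw}, after a change of chart we have $J=J_0$ along $Z_\si$.

\subsubsection{The inductive step}

\begin{prop}
\label{pstep}
Suppose $J-J_0$ vanishes on $Z_\si$, and is $\tau'$-flat for all $\tau'\supsetneq\tau$. Suppose also that $\tau$ is not critical, or that $(*)_\tau$ holds, or that $\tau=\si$ and {\rm(R1)} holds. Then near $x$ there is a smooth $V$-valued function $u$, with $u(x)=0$ and $\rd u|_x=0$, such that $\db_J(\id+u)$ is $\tau$-flat and $u$ is $\tau'$-flat for all $\tau'\not\subseteq\tau$.
\end{prop}

\begin{proof}
Take Taylor coefficients along $Z_\tau$, and put $I=J_{[0]}$. As above, $I$ is an $N_\tau$-invariant integrable almost complex structure. By Lemma \ref{lborel}(a), $I-J_0$ is rapid. If $\tau=\si$ then $I=J_0$. If $\tau\ne\si$ is critical then $I=J_0$ on $H_\tau$, by Lemma \ref{lobs}(a). So Proposition \ref{pdbar} applies, and gives a number $\ep_0$.

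We construct functions $u_p$ with components in $\cR^\tau_p(\ep)$, by induction on $p\in Q_\tau$. We start with $\ep=\ep_0$, and decrease $\ep$ slightly at each step while keeping $\ep>\ep_0/2$. By Lemma \ref{lborel}(b), the $u_p$ are smooth on $U_\ep$. The inductive hypothesis at $p$ is that
\[
\beta=\db_J\Bigl(\id+\sum_{p'<p}u_{p'}\Bigr)\quad\text{has }\beta_{[p']}=0\text{ for all }p'<p .
\]
By \eqref{edbw} and Lemma \ref{lborel}(b), the form $\beta$ is $\tau'$-flat for all $\tau'\supsetneq\tau$. So $\beta_{[p]}$ has coefficients in $\cR_p^\tau(\ep)$, by Lemma \ref{lborel}(a). Since $J$ is integrable, for $\eta,\eta'\in V$ we have
\[
\beta\circ J=-i\beta,\qquad \rd\beta(\eta+iJ\eta,\ \eta'+iJ\eta')=0.
\]
The weight $p$ parts of these equations say that $\beta_{[p]}$ is a $\db_I$-closed $(0,1)$-form for $I$.

Suppose $\tau$ is critical and $p|_{H_\tau}=0$. If $(*)_\tau$ holds then $\beta_{[p]}|_{H_\tau}=0$, by Lemma \ref{lobs}(b). If $\tau=\si$ and (R1) holds then $p=0$, and $\beta_{[0]}=0$. So in all cases Proposition \ref{pdbar} gives $u_p$ with $\db_Iu_p=-\beta_{[p]}$. We take $u_p=0$ if $\beta_{[p]}=0$. The form $\db_Ju_p$ has no coefficients below $p$, and its coefficient of weight $p$ is $\db_Iu_p$. This completes the induction.

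Lemma \ref{lborel}(c) gives $u$ on $U_{\ep_0/4}$ with $u_{[p]}=u_p$ for all $p$, which is $\tau'$-flat for all $\tau'\not\subseteq\tau$. By \eqref{erules}, the form $\db_J(\id+u)$ is $\tau$-flat. Finally, $u$ vanishes on $Z_\si$: it is $\si$-flat if $\tau\ne\si$, and $u_0=0$ if $\tau=\si$. Hence $u(x)=0$ and $\rd u|_x=0$.
\end{proof}

\subsubsection{Finishing the proof}

Start with the chart of \S\ref{s342}, and list the faces of $\si$ as $\tau_1=\si,\tau_2,\dots,\tau_l=\{0\}$, in order of nonincreasing dimension. Suppose $J-J_0$ is $\tau_j$-flat for all $j<i$, and that $\tau_i$ satisfies one of the three alternatives in Proposition \ref{pstep}. Apply the proposition with $\tau=\tau_i$. No $\tau_j$ with $j<i$ is contained in $\tau_i$, so $\db_J(\id+u)$ is $\tau_j$-flat for all $j\le i$. By Lemma \ref{lchart} and \eqref{edbw}, after a change of chart $J-J_0$ is $\tau_j$-flat for all $j\le i$.

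If (R1) holds we can carry out the step $i=1$, which proves Theorem \ref{tmain}(a). If (R2) holds as well, or if $(*)_\tau$ holds for every critical $\tau$, we can carry out all $l$ steps. Then $J-J_0$ is $\{0\}$-flat, that is, $J=J_0$ near $x$. This proves Theorems \ref{tmain}(b) and \ref{tcrit}.\qed

\subsection{Proof of Theorem \ref{tmain}(c)}

All the counterexamples come from one construction. Let $\tau$ be a face with $H_\tau\ne0$. Choose $0\ne b\in H_\tau$, and a complex antilinear map $\mu:V\to\C$ with $\mu(b)=1$, which we regard as a constant $1$-form. Suppose $\ell:V\to\C$ is complex linear and vanishes on $H_\tau$. Suppose also that $g$ is smooth near $x$, with $g(x)=0$, and is a holomorphic function of $\ell$ on the interior. Define
\[
\vartheta=\id+g\,\mu\otimes b,\qquad J=\vartheta^{-1}\circ J_0\circ\vartheta .
\]
Then $J$ is smooth near $x$, with $J|_x=J_0$. The components of the $\C^n$-valued $1$-form $\vartheta$ are a basis of its $(1,0)$-forms. Since $\ell(b)=0$, the form $\rd\ell=\ell\circ\vartheta$ has type $(1,0)$, and hence so does $\rd g$. Thus $\rd\vartheta=(\rd g\wedge\mu)\otimes b$ has no $(0,2)$-part, and $J$ is integrable. As $\vartheta(b)=(1+g)b$ and $\vartheta(J_0b)=i(1-g)b$, we have
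\begin{equation}
\label{ejb}
J|_\xi b=J_0b\quad\Longleftrightarrow\quad g(\xi)=0.
\end{equation}

Suppose (R1) fails, and take $\tau=\si$, so that $H_\si\ne0$. If $J$ were formally constant at $x$ then $(*)_\si$ would hold, so it is enough to contradict Lemma \ref{lobs}. There are two cases.

If $E_\si\ne V$, take $\ell\ne0$ vanishing on $E_\si$, and $g=\ell$. This is a nonzero linear function of $y$. By \eqref{ejb}, the conclusion of Lemma \ref{lobs}(a) fails.

Otherwise some $q\in Q\setminus\{0\}$ vanishes on $H_\si$, and $E_\si=V$. Then $\ell(a+J_0a')=q(a)+iq(a')$, for $a,a'\in N$, is a well defined complex linear function on $V$ which vanishes on $H_\si$. Take $g=e^{-\ell}=\la_qe^{q-\ell}$. This is smooth, as $q-\ell$ is a linear function of $y$, and it vanishes on $Z_\si$. Now $\db_J(\id)=-g\,\mu^{0,1}\otimes b$, where $\mu^{0,1}$ is the $(0,1)$-part of $\mu$ for $J$. Its lowest Taylor coefficient has weight $q$, and equals $-g\,\mu\otimes b$. This does not vanish on $b$, so the conclusion of Lemma \ref{lobs}(b) fails.

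Now suppose (R2) fails. Let $\tau\ne\si$ be critical, and take $\ell$ from Lemma \ref{lell}. Then $|\arg\ell|\le\theta_0<\pi/2$ on $D^\tau_\ep$. Choose $s>1$ with $s\theta_0<\pi/2$, and put $g=\exp(-\ell^s)$. This is rapid, so it is smooth and $\si$-flat by Lemma \ref{lborel}(b). Hence $J$ is formally constant at $x$. But $g$ has no zeros on $Z_\tau\cap U_\ep$, so $(*)_\tau$ fails by \eqref{ejb} and Lemma \ref{lobs}(a). By Theorem \ref{tcrit}, $J$ is not constant near $x$.\qed

\subsection{Proof of Corollary \ref{cmain} and Theorem \ref{tquot}}
\label{s36}

For Corollary \ref{cmain}(a), transversality gives $H_\tau=0$ for all $\tau$. So (R1) and (R2) hold, and we may assume that $J=J_0$. Write $V=N\oplus J_0N\oplus V'$, with $V'\cong\C^{n-k}$ a complex subspace. Replacing the complement $\R^{2n-k}$ of $N$ by $J_0N\oplus V'$ changes $y$ linearly, and multiplies each $\la_q$ by the exponential of a linear function of $y$. This is a change of g-chart, and it gives the standard model $X_Q\times\Hom(Q,\R)\times\C^{n-k}$.

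For (b), fix a subspace $N'\subseteq V$. For almost all $J_0$ we have $N'\cap J_0N'=0$ or $N'+J_0N'=V$. Indeed, if we write $J_0=AJ_1A^{-1}$ with $J_1$ fixed, the exceptions form a proper algebraic subset of $\mathrm{GL}(V)$. Apply this to the countably many subspaces $N_\tau$, and $N\cap\ker q$ for $q\in Q\setminus\{0\}$. Then each face has $H_\tau=0$ or $E_\tau=V$, which gives (R2). If $H_\si\ne0$, then $E_\si=V$ and $\dim H_\si=2(k-n)>0$. The largest complex subspace of $N\cap\ker q$ then has dimension $2(k-1-n)$, so it does not contain $H_\si$. This gives (R1).\qed

\medskip

For Theorem \ref{tquot}, let $K=\{a+iJ_0a:a\in H_\si\}$ be the space of $(0,1)$-vectors in $N\otimes\C$. It has complex dimension $r$. As $Q$ spans $N^*$, we can choose $p_1,\dots,p_r\in Q$ which restrict to a basis of $K^*$. Let $\zeta_1,\ldots,\zeta_r$ be the coordinates on $\C^r$. Define $\tilde J$ on $U\times\C^r$ by declaring its $(1,0)$-forms to be spanned by those of $J$ and the closed forms
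\[
\rd\zeta_1+\rd p_1,\ \dots,\ \rd\zeta_r+\rd p_r.
\]
These and their conjugates form a coframe, so $\tilde J$ is a weak b-complex structure, and (i) holds. At $(x,0)$, a $(0,1)$-vector in $N\otimes\C$ lies in $K$ and is killed by every $p_j$, so it is zero. Thus $\tilde J$ is transverse at $(x,0)$, and (ii) follows from Corollary \ref{cmain}(a).

Conversely, suppose we have a holomorphic projection $U\times B\to U$ from a transverse structure, with $B\subseteq\C^{r'}$. Taking $(1,0)$-parts on $U\times B$ is injective on $N\otimes\C$. It sends $K$ into the kernel of the projection on $(1,0)$-vectors, which has dimension $r'$. So $r\le r'$.\qed

\subsection{Proof of Theorem \ref{tex}}
\label{s37}

For (a), use coordinates $(\la_1,\la_2,\la_3,\theta,z)\in[0,\infty)^3\times\R\times\C$, and put $s_j=-\log\la_j$. The function $g=\exp(-(s_3+i\theta)^2)$ is smooth, vanishes to infinite order where $\la_3=0$, and has no other zeros. Let $J$ have $(1,0)$-forms
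\[
\rd s_1+i\,\rd s_2,\qquad \rd s_3+i\,\rd\theta,\qquad \rd z+g\,\rd s_2 .
\]
It is integrable, since $\rd g$ is a multiple of the second form. At points with $\la_3=0$ it is formally constant, in the given chart. At all other points it is transverse, and so it is constant nearby. At the origin, the face $\tau$ spanned by $\pd_{s_1},\pd_{s_2}$ has $H_\tau=E_\tau=N_\tau$, so it is critical. But $J$ is transverse along $Z_\tau$, so $(*)_\tau$ fails. By Theorem \ref{tcrit}, $J$ is not constant near $0$.

\medskip

For (b), use coordinates $(\la_1,\la_2,\zeta)\in[0,\infty)^2\times\C$, and put $w=-\log\la_1-i\log\la_2$. Let $\chi_0\ge0$ be a smooth function on $\C$ whose support is the closed unit disc, and set
\[
\chi(w)=\sum_{j\ge1}e^{-|w_j|^2}\chi_0(w-w_j),\qquad w_j=4^j(1+i).
\]
By Lemma \ref{lborel}(b) with $\tau=\{0\}$, the function $\chi$ is smooth, and vanishes to infinite order along the whole boundary. Let $J'$ have $(0,1)$-vector fields
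\[
\pd_{\bar\zeta},\qquad \pd_{\bar w}+b\,\pd_\zeta,\qquad\text{where }b=\zeta^2+\chi(w)\zeta^3,
\]
and define $J$ in the same way with $b=\zeta^2$. The two vector fields commute, so $J$ and $J'$ are weak b-complex structures. They agree to infinite order along the boundary. On the interior $w$ is holomorphic for both. With $z=\bar w+1/\zeta$, the map $(w,z)$ is a $J$-holomorphic open embedding of the interior in $\C\times\mathbb{CP}^1$.

Suppose the germs of $J$ and $J'$ at $0$ are isomorphic. Then for some $A$ and $R$ there is a $J'$-holomorphic local diffeomorphism
\[
(f_1,f_2):\Omega=\{\Re w>A,\ \Im w>A,\ |\zeta|<1/R\}\longrightarrow\C\times\mathbb{CP}^1.
\]
We may take $A=2\cdot4^{j_0}$, so that no disc in the support of $\chi$ meets the edge of the quadrant $\{\Re w,\Im w>A\}$. Let $G$ be the quadrant minus these discs. It is connected, and contains discs of arbitrarily large radius. On the part $\Omega_G$ of $\Omega$ over $G$ we have $J'=J$, and $\Omega_G=\{(w,z):w\in G,\ |z-\bar w|>R\}$, including $z=\infty$.

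We claim that every holomorphic function $F$ on $\Omega_G$ is constant on the fibres of $w$. Suppose $G$ contains the closed disc of radius $4R$ about $w_0$. For $l\in\N$ and $t>0$, put
\[
m(w)=\oint_{|z-\bar w|=2R}F(w,z)\,z^l\,e^{-t(w-w_0)(z-\bar w_0)}\,\rd z .
\]
This is holomorphic in $w$, since the contour can be kept fixed as $w$ varies locally. When $|w-w_0|=4R$, we have $\Re\bigl((w-w_0)(z-\bar w_0)\bigr)\ge8R^2$ on the contour. By the maximum principle, $|m(w_0)|\le Ce^{-8R^2t}$. But $m(w_0)$ does not depend on $t$, so it is zero for every $l$. As $F(w_0,\cdot)$ is holomorphic at $\infty$, it is constant. This holds for an open set of $w_0$, so the holomorphic $2$-form $\rd w\wedge\rd F$ vanishes on $\Omega_G$. The claim follows.

In particular, the holomorphic $2$-form $\rd w\wedge\rd f_1$ vanishes on $\Omega_G$, and hence on $\Omega$. So $f_2$ is a local biholomorphism on each fibre of $w$. Its Schwarzian derivative $S=\{f_2,\zeta\}$ is then a smooth function on $\Omega$, holomorphic in $\zeta$. From $\pd_{\bar w}f_2=-b\,\pd_\zeta f_2$ and the chain rule for Schwarzians, we get
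\[
\pd_{\bar w}S=-b\,\pd_\zeta S-2(\pd_\zeta b)S-\pd_\zeta^3b .
\]
At $\zeta=0$ this reads
\begin{equation}
\label{eschw}
\pd_{\bar w}S(w,0)=-6\chi(w).
\end{equation}

On $\Omega_G$ the function $\zeta^4S=\{f_2,z\}$ is holomorphic, and it vanishes where $\zeta=0$. By the claim it is zero. So $S(w,0)$ vanishes outside the discs in the support of $\chi$, and the integral of $\pd_{\bar w}S(w,0)$ over any one of these discs in the quadrant is zero. This contradicts \eqref{eschw}, and completes the proof.\qed

\end{document}
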